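\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\A}{\mathbf{A}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Counting integral Hasse failures]{An Elementary Count of Integral Hasse
Failures for Affine Quadric Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

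\begin{abstract}
Mitankin proved that only $O_n(B^{3/2}(\log B)^3)$ of the indefinite equations
$ax^2+by^2+cz^2=n$ with coefficients bounded by $B$ fail the integral Hasse
principle. We give a short proof whose only arithmetic inputs are the theory of
quadratic forms over $\QQ$ and Pell's equation. The same argument yields the
sharper upper bound of Santens.
\end{abstract}

\maketitle

\section{Introduction}

An equation with integer coefficients fails the integral Hasse principle if it
is soluble over $\RR$ and over every $\Zp$, but not over $\ZZ$. For the
representation of a non-zero integer by a non-degenerate indefinite quadratic
form, this never happens in four or more variables
\cite[Ch.~9, Thm~1.5]{Cas78}. In three variables it does, one example being
\begin{equation}\label{example}
	9x^2-3y^2+16z^2=1.
\end{equation}

This note concerns the frequency of such examples. Fix a non-zero integer $n$.
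For non-zero integers $a,b,c$, not all of the same sign, consider the surface
\begin{equation*}
	\X_{a,b,c}:\quad ax^2+by^2+cz^2=n,
\end{equation*}
and put $\X_{a,b,c}(\A)=\X_{a,b,c}(\RR)\times\prod_p\X_{a,b,c}(\Zp)$. Let
$N_{\Br}(B)$ be the number of these triples for which
\begin{equation*}
	\max\{|a|,|b|,|c|\}\le B,\qquad
	\X_{a,b,c}(\A)\neq\emptyset,\qquad
	\X_{a,b,c}(\ZZ)=\emptyset.
\end{equation*}
Our aim is a simple proof of the main theorem of Mitankin
\cite[Thm~1.2]{Mit17}.

\begin{theorem}\label{Th1}
For every non-zero $n\in\ZZ$ and all $B\ge2$,
\begin{equation*}
	N_{\Br}(B)\ll_n B^{\frac32}(\log B)^3.
\end{equation*}
\end{theorem}

The difficulty is to produce integer points. Mitankin does so through the
theorem of Colliot-Th\'el\`ene and Xu \cite[Thm~6.3]{CTX09} that the integral
Brauer--Manin obstruction is the only one for these surfaces, which rests on
Galois cohomology and on strong approximation for spin groups. He also needs
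their computation of the Brauer group and of a generator for it. Santens
\cite{San20} later proved that
\begin{equation*}
	B^{\frac32}(\log B)^{\frac12}\ll_n N_{\Br}(B)
	\ll_n B^{\frac32}(\log B)^{\frac32}.
\end{equation*}
His upper bound combines Mitankin's criterion with the constraints imposed by
local solubility, so it depends on the same results.

We assume none of these results, nor anything about spinor genera. We view the
points of $\X_{a,b,c}$ as square roots of $-abcn$ in a quaternion algebra, and
conjugate a rational point into an integral one. The approximation property
needed for this is proved from scratch in Lemma~\ref{approx}. Its proof is short
because of one observation. Approximating by a Cayley transform
$h=(1+v)(1-v)^{-1}$ introduces unwanted primes into the denominator, but at each
of them $h$ has an eigenvalue of absolute value greater than $1$. Conjugating
solutions of Pell's equation by powers of this same $h$ then produces enough
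elements to remove those primes.

A few more lines recover the upper bound of Santens, together with a lower bound
which contains \cite[Cor.~1.4]{Mit17} but is weaker than that of Santens.

\begin{theorem}\label{Th2}
For every non-zero $n\in\ZZ$ and all sufficiently large $B$,
\begin{equation*}
	B^{\frac32}\ll_n N_{\Br}(B)\ll_n B^{\frac32}(\log B)^{\frac32}.
\end{equation*}
\end{theorem}

The other two theorems of \cite{Mit17}, on the density of locally soluble
surfaces and on an asymptotic formula for a special subfamily, are independent
of Theorem~\ref{Th1} and are not treated here.

Several of the ideas below are classical. Reducing the problem to a product of
local signs, and reversing one sign by a local automorphism, is the mechanism
behind the theory of spinor exceptions of Jones and Watson \cite{JW56}, Kneser
\cite{Kne61} and Schulze-Pillot \cite{SP80}. The formulation closest to ours is
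that of Borovoi \cite[\S1 and Prop.~3.3]{Bor01}. Lemma~\ref{approx} is a form of
Eichler's strong approximation theorem (see \cite[Ch.~28]{Voi21}). The plan of
proving it by showing that a $p$-adic closure is neither discrete nor bounded
goes back to Platonov \cite{Pla69}, who obtains unboundedness from reduction
theory. The observation above replaces reduction theory, and we have not seen it
used in this way elsewhere. The final count follows \cite[\S4]{Mit17}.

In \S\ref{QA} we set up the quaternion algebra, prove Lemma~\ref{approx} and
state a criterion for the existence of integer points. This criterion and
Theorem~\ref{Th1} are proved in \S\ref{UB}, and Theorem~\ref{Th2} in
\S\ref{SB}.

\section{Quaternions and approximation}\label{QA}

Recall that the Hilbert symbol $(r,d)_p$ is symmetric and bimultiplicative, and
that it equals $1$ exactly when $r=s^2-dt^2$ for some $s,t\in\Qp$. For odd $p$
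and $u\in\Zp^\times$ one has
$(u,r)_p=\bigl(\frac up\bigr)^{\ord_p r}$. We use three textbook results.

\begin{enumerate}
\item[(A)] A non-degenerate quadratic form over $\QQ$ represents
$r\in\QQ^\times$ if it does so over $\RR$ and over every $\Qp$. In four
variables the $p$-adic conditions always hold
\cite[Ch.~IV, Thms~6, 8 and their corollaries]{Ser73}.
\item[(B)] Let $d\in\QQ^\times$ and $r_p\in\Qp^\times$, with $r_p=1$ for almost
all primes $p$. If $\prod_p(r_p,d)_p=1$, then some $r\in\QQ^\times$ satisfies
$(r,d)_p=(r_p,d)_p$ for all $p$ \cite[Ch.~III, Thm~4]{Ser73}.
\item[(C)] If $D$ is a positive integer and not a square, then Pell's equation
$x^2-Dy^2=1$ has a solution in positive integers.
\end{enumerate}

Fix a surface $\X=\X_{a,b,c}$ and let $f=ax^2+by^2+cz^2$. Write $f(v,w)$ for the
symmetric bilinear form with $f(v,v)=f(v)$. Let $H$ be the quaternion algebra
over $\QQ$ with basis $1,e_1,e_2,e_3$, where
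\begin{equation*}
	e_1^2=-a^2bc,\qquad e_2^2=-ab^2c,\qquad e_1e_2=-e_2e_1=ab\,e_3.
\end{equation*}
The $e_i$ anticommute, and $e_3^2=-abc^2$, $e_2e_3=bc\,e_1$, $e_3e_1=ca\,e_2$.
Hence the $\ZZ$-span $\OO$ of the basis is a ring. Put $H_p=H\otimes\Qp$ and
$\OO_p=\OO\otimes\Zp$.

We identify a vector $v=(x,y,z)$ with the pure quaternion $xe_1+ye_2+ze_3$, so
that $v^2=-abc\,f(v)$. The equation of $\X$ becomes
\begin{equation*}
	v^2=d,\qquad\text{where } d=-abcn.
\end{equation*}
For a scalar $t$ and a vector $v$, the norm of $t+v$ is
\begin{equation*}
	\Nm(t+v)=(t+v)(t-v)=t^2+abc\,f(v).
\end{equation*}
It is multiplicative, and the elements of non-zero norm are the invertible ones.
Conjugation by an invertible element takes vectors to vectors and preserves $f$.
Since $vw+wv=-2abc\,f(v,w)$, conjugation by a vector $w$ with $f(w)\ne0$ is
given by
\begin{equation}\label{reflection}
	wvw^{-1}=\frac{2f(v,w)}{f(w)}\,w-v.
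\end{equation}

\begin{lemma}\label{approx}
Let $S$ be a finite set of primes containing $2$. For each $p\in S$, let
$U_p=-U_p$ be an open subset of $H_p$ containing an element of norm $1$. Then
some $\gamma\in H$ of norm $1$ lies in $U_p$ for all $p\in S$ and in $\OO_p$ for
all $p\notin S$.
\end{lemma}

\begin{proof}
\emph{Step 1: a first approximation.} For a vector $v$ with $v^2\ne1$, the
quaternion
\begin{equation*}
	C(v)=(1+v)(1-v)^{-1}=\frac{1+v^2+2v}{1-v^2}
\end{equation*}
has norm $1$. Conversely, if $t+u$ has norm $1$ and scalar part $t\ne-1$, then
$t+u=C(u/(1+t))$. As $U_p=-U_p$, the open set $C^{-1}(U_p)\subseteq\Qp^3$ is
therefore non-empty. By the Chinese remainder theorem there is $v\in\QQ^3$,
integral at all primes outside $S$, such that $h=C(v)$ lies in $U_p$ for every
$p\in S$.

Let $T$ be the finite set of primes $p\notin S$ with $v^2\equiv1\pmod p$, and
let $m$ be the product of the primes in $S\cup T$. Then $h$ belongs to the group
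\begin{equation*}
	\Gamma=\{\gamma\in\OO[1/m]\ :\ \Nm\gamma=1\}.
\end{equation*}
Let $G$ be the closure of $\Gamma$ in $\prod_{p\mid m}H_p^\times$. For $p\in T$,
let $G_p$ consist of those $g\in H_p^\times$ for which $G$ contains the element
equal to $g$ at $p$ and to $1$ elsewhere. This is a closed subgroup of
$H_p^\times$, and it is normalised by $h$.

It suffices to prove that $h\in G_p$ for each $p\in T$. Indeed, $G$ then contains
the element equal to $h$ at the primes of $S$ and to $1$ at the primes of $T$. So
the open set $\prod_{p\in S}U_p\times\prod_{p\in T}\OO_p$ meets $G$, and hence
contains some $\gamma\in\Gamma$, as required.

Fix $p\in T$. Since $p$ is odd, $v^2=s^2$ for some $s\in1+p\Zp$. Then $s+v$ is a
non-zero element of norm $0$, so $H_p$ is not a division algebra. We may thus
identify $H_p$ with $M_2(\Qp)$, the norm with the determinant, and the vectors
with the matrices of trace $0$. After a change of basis $v=\diag(s,-s)$, whence
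\begin{equation*}
	h=\diag(\lambda,\lambda^{-1}),\qquad
	\lambda=\frac{1+s}{1-s},\qquad |\lambda|_p>1.
\end{equation*}

\emph{Step 2: a Pell unit in $G_p$.} The form $f$ is indefinite and $\QQ^3$ is
dense in $\RR^3\times\Qp^3$. So we can choose $w\in\QQ^3$ with $w^2>0$, and so
close in $H_p$ to
$\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ that its
off-diagonal entries are non-zero and $\ord_p(w^2)=1$. After clearing
denominators, $w\in\ZZ^3$ and $w^2$ is a positive non-square integer. By (C)
there is $\ve=x+yw\in\OO$ of norm $1$ with $x,y>0$. Every positive power of $\ve$
has the same shape, and so has non-zero off-diagonal entries.

As $\OO/m\OO$ is finite, we may replace $\ve$ by a power and assume that
$\ve\equiv1\pmod{m\OO}$. Then $\ve^{q^j}\equiv1\pmod{q^j\OO}$ for all primes
$q\mid m$ and all $j\geq1$. Choose positive integers $k_j$ with
$k_j\equiv1\pmod{p^j}$ and $(m/p)^j\mid k_j$. The elements $\ve^{k_j}\in\Gamma$
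tend to $\ve$ in $H_p$, and to $1$ in $H_q$ for the other primes $q\mid m$. Thus
$\ve\in G_p$.

\emph{Step 3: elementary matrices in $G_p$.} The matrices $\ve^{p^j}\in G_p$ tend
to $1$ and have upper right entries $\beta_j\neq0$. Conjugation by $h$ fixes the
diagonal of a matrix, multiplies the upper right entry by $\lambda^2$, and
divides the lower left entry by $\lambda^2$. For large $j$, conjugate
$\ve^{p^j}$ by $h^i$, where $i=i(j)\ge0$ satisfies
$1\le|\lambda^{2i}\beta_j|_p<|\lambda|_p^2$. The diagonal entries still tend to
$1$ and the lower left entry to $0$. Passing to a convergent subsequence gives
\begin{equation*}
	\begin{pmatrix}1&\beta\\0&1\end{pmatrix}\in G_p
	\qquad\text{for some }\beta\ne0.
\end{equation*}
The $\xi\in\Qp$ with
$\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)\in G_p$ form a
closed additive group, stable under multiplication by $\lambda^2$. It contains
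$\lambda^{2i}\beta\Zp$ for all $i\geq 0$, so it equals $\Qp$. The same argument
with $h^{-1}$ shows that $G_p$ contains every
$\left(\begin{smallmatrix}1&0\\\xi&1\end{smallmatrix}\right)$. These two families
generate $\SL_2(\Qp)$, and therefore $h\in G_p$.
\end{proof}

We can now state the criterion for integer points. Theorem~\ref{Th1} needs only
case (i), which is what \cite[Prop.~2.2]{Mit17} gives when combined with
\cite[Thm~6.3]{CTX09}.

\begin{proposition}\label{criterion}
Suppose that $\X(\A)\ne\emptyset$. Then $\X(\ZZ)\ne\emptyset$ in each of the
following cases:
\begin{enumerate}
\item[\emph{(i)}] some prime $\ell\nmid2n$ divides exactly one of $a,b,c$, and
$\ord_\ell(abc)$ is odd;
\item[\emph{(ii)}] one of $(bc,d)_\ell$, $(ca,d)_\ell$, $(ab,d)_\ell$ equals $-1$
for some prime $\ell$;
\item[\emph{(iii)}] $d$ is a square.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{Th1}}\label{UB}

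\begin{proof}[Proof of Proposition~\ref{criterion}]
By (A) there is $P\in\QQ^3$ with $P^2=d$. For each prime $p$ consider the open
set
\begin{equation*}
	U_p=\{g\in H_p^\times\ :\ gPg^{-1}\in\Zp^3\}.
\end{equation*}
It is non-empty. Indeed, take $Q\in\X(\Zp)$. Since $(P+Q)^2+(P-Q)^2=4d\ne0$, we
may assume, after changing the sign of $Q$, that $P+Q$ is invertible. Then
$(P+Q)P=Q(P+Q)$ shows that $P+Q\in U_p$. Choose $g_p\in U_p$ for every $p$, taking
$g_p=1$ whenever $P\in\Zp^3$.

We claim that, after altering at most one $g_p$,
\begin{equation}\label{product}
	\prod_p(\Nm g_p,d)_p=1.
\end{equation}
In case (iii) every factor is $1$. In the other cases it is enough to find
$\kappa\in H^\times$ with
\begin{equation*}
	\kappa\,\ZZ_\ell^3\,\kappa^{-1}\subseteq\ZZ_\ell^3
	\qquad\text{and}\qquad(\Nm\kappa,d)_\ell=-1,
\end{equation*}
since replacing $g_\ell$ by $\kappa g_\ell\in U_\ell$ then reverses the sign of
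the product.

In case (i), suppose by symmetry that $\ell\mid a$. As $\ell\nmid2bc$, the form
$by^2+cz^2$ takes every value modulo $\ell$. Choose $w=(0,y,z)\in\ZZ^3$ such that
$bf(w)$ is a quadratic non-residue modulo $\ell$, and let $\kappa=e_2w$. Both
$f(e_2)=b$ and $f(w)$ are $\ell$-adic units, so conjugation by $\kappa$ preserves
$\ZZ_\ell^3$ by \eqref{reflection}. Moreover $\Nm\kappa=(abc)^2bf(w)$ and
$\ord_\ell d$ is odd, so $(\Nm\kappa,d)_\ell=-1$. In case (ii) one of
$e_1,e_2,e_3$ serves as $\kappa$: conjugation by these only changes the signs of
coordinates, and their norms are $bc$, $ca$, $ab$ up to squares. This proves the
claim.

By \eqref{product} and (B) there is $r\in\QQ^\times$ such that, for every $p$,
\begin{equation*}
	r/\Nm g_p=s_p^2-dt_p^2=\Nm(s_p+t_pP)
\end{equation*}
for some $s_p,t_p\in\Qp$. Since $s_p+t_pP$ commutes with $P$, the element
$g_p(s_p+t_pP)$ lies in $U_p$, and its norm is $r$. The norm is an indefinite
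form in four variables, so (A) gives $\rho\in H$ with $\Nm\rho=r$. Replacing $P$
by $\rho P\rho^{-1}$ replaces each $U_p$ by $U_p\rho^{-1}$. We may therefore
assume that every $U_p$ contains an element of norm $1$.

Let $S$ consist of $2$ and the primes at which this new $P$ is not integral.
Clearly $U_p=-U_p$, so we may take $\gamma$ as in Lemma~\ref{approx}. The
rational point $\gamma P\gamma^{-1}$ of $\X$ is integral at $p\in S$ because
$\gamma\in U_p$. It is integral at $p\notin S$ because
$\gamma,P,\gamma^{-1}\in\OO_p$. Hence it lies in $\X(\ZZ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Let $(a,b,c)$ be counted by $N_{\Br}(B)$. By Proposition~\ref{criterion}(i), no
prime $\ell\nmid2n$ has $\ord_\ell(abc)=1$. So every prime occurring to an odd
power in $abc$ either divides $2n$ or occurs at least three times. It follows
that $|abc|=kM^2$ for some integer $M$ and some $k$ in
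\begin{equation*}
	\K=\{\delta j^3\ :\ \delta,j\ge1,\ \delta\mid2n\}.
\end{equation*}
Write $k=k_1k_2k_3$ with positive $k_1\mid a$, $k_2\mid b$, $k_3\mid c$. The
product of $|a|/k_1$, $|b|/k_2$ and $|c|/k_3$ is a square, so each prime divides
either none or exactly two of their squarefree parts. Thus
\begin{equation}\label{factor}
	|a|=k_1u_2u_3a_1^2,\qquad |b|=k_2u_3u_1b_1^2,\qquad |c|=k_3u_1u_2c_1^2
\end{equation}
in positive integers, with $u_1u_2u_3$ squarefree. Given the $k_i$ and $u_i$,
there are at most $B^{3/2}/(k^{1/2}u_1u_2u_3)$ choices for $(a_1,b_1,c_1)$. There
are six choices of signs. If $\tau_3(k)$ denotes the number of factorisations
$k=k_1k_2k_3$, we obtain
\begin{equation}\label{count}
	N_{\Br}(B)\le6B^{\frac32}\sum_{k\in\K}\frac{\tau_3(k)}{k^{1/2}}
	\Bigl(\sum_{u\le B}\frac1u\Bigr)^3.
\end{equation}
The sum over $u$ is $O(\log B)$. Since $\tau_3(k)\ll k^{1/12}$, the sum over $k$
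is $\ll_n\sum_jj^{-5/4}<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{Th2}}\label{SB}

For the upper bound we restrict the $u_i$ in \eqref{factor}. Fix $k$ and the
signs of $a,b,c$. This determines $\Delta=\pm kn$ with $d=\Delta M^2$, and by
Proposition~\ref{criterion}(iii) we may assume that $\Delta$ is not a square. The
Kronecker symbol $\chi=\bigl(\frac{4\Delta}{\cdot}\bigr)$ is then a non-principal
character modulo $q=4k|n|$. If a prime $p\nmid q$ divides $u_1$, then
$\ord_p(ab)$ is odd, so $\chi(p)=(ab,d)_p=1$ by
Proposition~\ref{criterion}(ii). By symmetry, no $u_i$ has a prime factor $p$
with $\chi(p)=-1$.

Let $\Sigma$ be the sum of $1/u$ over the squarefree $u\le B$ with no such prime
factor. Put $\sigma=1+1/\log B$, so that $u^{-1}\ll u^{-\sigma}$ for $u\le B$.
Comparing Euler factors gives
\begin{equation*}
	\Sigma^2\ll\prod_{\chi(p)\ne-1}(1+p^{-\sigma})^2
	\le\zeta(\sigma)L(\sigma,\chi)\prod_{p\mid q}\Bigl(1+\frac1p\Bigr).
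\end{equation*}
Here $\zeta(\sigma)\ll\log B$, and the last product is at most
$\sum_{j\le q}1/j\ll\log q$. The partial sums of $\chi$ are bounded by $q$, so
partial summation over $j>q$ gives $L(\sigma,\chi)\ll\log q$. Thus
$\Sigma\ll(\log B)^{1/2}\log q$. Using this in place of the sum over $u$ in
\eqref{count}, we find that
\begin{equation*}
	N_{\Br}(B)\ll B^{\frac32}(\log B)^{\frac32}
	\sum_{k\in\K}\frac{\tau_3(k)\log^3(4k|n|)}{k^{1/2}}
	\ll_nB^{\frac32}(\log B)^{\frac32},
\end{equation*}
since the numerator is again $O_n(k^{1/12})$.

For the lower bound we start from \eqref{example}, which belongs to the family
in \cite[Thm~1.3]{Mit17}. It can be written as
\begin{equation*}
	(4z+1)(4z-1)=3(y^2-3x^2).
\end{equation*}
In an integer solution $3\nmid z$, so after changing the sign of $z$ we have
$4z+1\equiv5\pmod{12}$. Some prime $p\equiv\pm5\pmod{12}$ then divides $4z+1$,
and hence $y^2-3x^2$, to an odd power. This is impossible because
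$\bigl(\frac3p\bigr)=-1$.

As in \cite{San20}, we now multiply the coefficients by squares. For positive
integers $r,s,t$ with $\gcd(3r,2t)=1$, the surface
\begin{equation*}
	9nr^2x^2-3ns^2y^2+16nt^2z^2=n
\end{equation*}
has no integer point, since one would give a solution of \eqref{example}. At
every prime, however, one of its rational points $(\frac1{3r},0,0)$ and
$(0,0,\frac1{4t})$ is integral. A positive proportion of the triples with
$r,s,t\le\frac14\sqrt{B/|n|}$ satisfy the coprimality condition, so
$N_{\Br}(B)\gg_nB^{3/2}$ for large $B$. \qed

\end{document}
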